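\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ltwo}{L^2(X,m)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A Short Proof of Courant's Theorem for Forms]
{A Short Proof of Courant's Nodal Domain Theorem for Positivity Preserving Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the nodal domain theorem of Keller and Schwarz. A single dimension count shows that nodal domains exist, that they partition the set where the eigenfunction is non-zero, and that their number obeys the Courant bound. The proof also covers eigenvalues below the essential spectrum.
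\end{abstract}

\maketitle

\section{Introduction}
Courant's theorem of 1923, \cite{Courant}, says that an eigenfunction for the $n$-th Dirichlet eigenvalue $\lambda_n$ of a bounded Euclidean domain has at most $n$ nodal domains. On finite graphs the corresponding bound is
\[
n+k-1,
\]
where $k$ is the multiplicity of $\lambda_n$, and it is attained by stars, see \cite{DGLS}.

Keller and Schwarz, \cite[Theorem~3.6]{KS}, extended the latter bound to all positivity preserving forms with compact resolvent. They restrict the form to the sets $\{f>0\}$ and $\{f<0\}$ of an eigenfunction $f$ and define nodal domains as the invariant sets on which these restrictions are irreducible. With this definition it is not evident that there are any nodal domains at all, and most of their proof is spent on existence and finiteness. For this they develop the resolvent theory of the restricted forms and then run two compactness arguments modelled on a theorem of Gerlach, \cite{Gerlach}. The nodal domains are counted afterwards. We know of no other proof in this generality.

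The purpose of this note is to show that the existence theory becomes unnecessary if one counts first. The argument has two steps.
\begin{itemize}
\item The usual test function estimate does not use irreducibility. It bounds the size of \emph{every} finite partition of $\{f>0\}$ and $\{f<0\}$ into invariant sets (Proposition~\ref{prop:count}).
\item Hence, there is such a partition of \emph{largest} size. Its members cannot be split, so they are the nodal domains (Theorem~\ref{thm:main}).
\end{itemize}
This yields the full theorem of \cite{KS}, including existence and uniqueness of the nodal decomposition. Besides the definitions we use only the projection theorem, the Riesz representation theorem and the spectral theorem for the generator of a closed form. The underlying measure space is arbitrary, and compactness of the resolvent serves only to make the eigenvalue counting function finite.

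The test function estimate itself is not new. It is Courant's argument in the form developed for graphs in \cite{DR,DGLS}, and we determine the signs of the cross terms as in \cite[Lemma~3.4]{KS}. A recent matrix formulation is found in \cite{Lin}. For Schr\"odinger operators, spectral bounds for arbitrary families of disjoint open sets are studied in \cite{AHH}. On graphs and domains, however, nodal domains are given from the outset by combinatorics or topology. Our contribution is to use the estimate to construct them.

Section~\ref{sec:components} contains the definitions and two elementary lemmas. The theorem is proven in Section~\ref{sec:nodal}, where Remark~\ref{rem:compare} lists the parts of the earlier proof that drop out. In Section~\ref{sec:regular} we specialize to regular Dirichlet forms. Statements in \cite{KS} are numbered as in the arXiv version, and none of them is used in our proofs.

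\section{Invariance and connected components}\label{sec:components}
Throughout, $(X,m)$ is a measure space and $\ltwo$ is the real $L^2$-space, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. All sets are measurable, and relations between them are understood up to null sets. We identify $L^2(A,m)$ with the functions in $\ltwo$ that vanish outside of $A$.

A \emph{closed form in the wide sense} is a non-negative symmetric bilinear form $Q$ on a subspace $D(Q)\subseteq\ltwo$, not necessarily dense, which is a Hilbert space under
\[
\langle u,v\rangle_Q=Q(u,v)+\langle u,v\rangle.
\]
We write $Q(u)=Q(u,u)$. By the Riesz representation theorem, for $\alpha>0$ and $g\in\ltwo$ there is exactly one $G_\alpha g\in D(Q)$ with
\begin{equation}\label{eq:resolvent}
Q(G_\alpha g,v)+\alpha\langle G_\alpha g,v\rangle=\langle g,v\rangle,\qquad v\in D(Q).
\end{equation}
The linear operators $G_\alpha$ form the \emph{resolvent} of $Q$. Convergence in $D(Q)$ implies convergence in $\ltwo$, so for every set $A$ the subspace
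\[
D(Q_A)=D(Q)\cap L^2(A,m)
\]
is closed in $D(Q)$. The restriction $Q_A$ of $Q$ to this subspace is regarded as a closed form in the wide sense on $L^2(A,m)$.

The following notions are those of \cite[Definitions~2.1 and~B.1]{KS}.

\begin{definition}
Let $Q$ be a closed form in the wide sense on $\ltwo$. A set $A$ is \emph{$Q$-invariant} if $1_AG_\alpha=G_\alpha1_A$ for all $\alpha>0$. The form is \emph{irreducible} if $\emptyset$ and $X$ are its only invariant sets. A \emph{$Q$-connected component} is a $Q$-invariant set $A$ of positive measure for which $Q_A$ is irreducible.
\end{definition}

The whole space is invariant. Since $1_{A\cap B}=1_A1_B$ and $1_{A\setminus B}=1_A-1_A1_B$, so are the intersection and the difference of two invariant sets.

\begin{lemma}\label{lem:minimal}
Let $Q$ be a closed form in the wide sense. Then, the $Q$-connected components are exactly the minimal elements, with respect to inclusion, among the $Q$-invariant sets of positive measure.
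\end{lemma}
\begin{proof}
Let $A$ be $Q$-invariant. It suffices to show that a set $B\subseteq A$ is $Q$-invariant if and only if it is $Q_A$-invariant. As $G_\alpha$ maps $L^2(A,m)$ into $D(Q_A)$, its restriction to $L^2(A,m)$ is the resolvent of $Q_A$ by \eqref{eq:resolvent}. On $L^2(X\setminus A,m)$ both $G_\alpha1_B$ and $1_BG_\alpha=1_BG_\alpha1_A$ vanish. Hence, these two operators agree on $\ltwo$ if and only if they agree on $L^2(A,m)$.
\end{proof}

The next fact is standard, cf.\ \cite[Theorem~1.6.1]{FOT} and \cite[Lemma~B.3]{KS}. We read it off from an orthogonal decomposition.

\begin{lemma}\label{lem:cut}
Let $Q$ be a closed form in the wide sense, let $A$ be $Q$-invariant and let $u\in D(Q)$. Then, $1_Au\in D(Q)$, and $Q(1_Au,v)=0$ for all $v\in D(Q)$ that vanish on $A$.
\end{lemma}
\begin{proof}
Let $V$ be the closure of $G_1L^2(A,m)$ in the Hilbert space $D(Q)$. By invariance, the functions in $V$ vanish outside of $A$. Since $\langle G_1g,v\rangle_Q=\langle g,v\rangle$, the orthogonal complement $V^\perp$ consists precisely of the $v\in D(Q)$ that vanish on $A$. Thus, the component of $u$ in $V$ with respect to $D(Q)=V\oplus V^\perp$ is $1_Au$. In particular, $1_Au\in D(Q)$ and $Q(1_Au,v)=\langle 1_Au,v\rangle_Q=0$ for $v\in V^\perp$.
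\end{proof}

\section{Counting nodal domains}\label{sec:nodal}
In this section $Q$ is a \emph{positivity preserving form}, i.e., a densely defined closed form such that
\[
|u|\in D(Q)\quad\text{and}\quad Q(|u|)\le Q(u),\qquad u\in D(Q).
\]
Its generator is the self-adjoint operator $L\ge0$ with $D(L^{1/2})=D(Q)$ and $Q(u)=\|L^{1/2}u\|^2$, see \cite[Theorem~1.3.1]{FOT}. We denote the counting function by
\[
N(\lambda)=\dim\operatorname{ran}1_{[0,\lambda]}(L).
\]

Let $f\neq0$ be an eigenfunction with eigenvalue $\lambda$, that is, $f\in D(Q)$ and $Q(f,v)=\lambda\langle f,v\rangle$ for all $v\in D(Q)$. Put
\[
F^+=\{f>0\},\qquad F^-=\{f<0\},\qquad f^\pm=(\pm f)\vee0.
\]
To restrict $Q$ to these sets, we fix closed subspaces $D^+$ and $D^-$ of $D(Q)$ with
\begin{equation}\label{eq:subspaces}
f^\pm\in D^\pm\subseteq L^2(F^\pm,m).
\end{equation}
The restriction $Q^\pm$ of $Q$ to $D^\pm$ is a closed form in the wide sense on $L^2(F^\pm,m)$.

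In \cite{KS} the subspaces come from a \emph{nest}, i.e., an increasing sequence of sets $\A=(A_j)$. Specifically, $D^\pm$ is taken to be
\[
D(Q^{\A}_{F^\pm})=\overline{\bigcup_{j}D(Q_{F^\pm\cap A_j})},
\]
with the closure formed in $D(Q)$. This is a closed subspace of $D(Q_{F^\pm})$. So, in this case \eqref{eq:subspaces} is exactly the hypothesis $f^\pm\in D(Q^{\A}_{F^\pm})$ made there.

\begin{definition}
The \emph{nodal domains} of $f$ with respect to $D^\pm$ are the $Q^+$-connected components and the $Q^-$-connected components. In the case $D^\pm=D(Q^{\A}_{F^\pm})$ they are called \emph{$(Q,\A)$-nodal domains}.

An \emph{invariant partition} is a partition of $F^+\cup F^-$ into finitely many sets of positive measure, each of which is a $Q^+$-invariant subset of $F^+$ or a $Q^-$-invariant subset of $F^-$.
\end{definition}

\begin{proposition}[Courant bound for invariant partitions]\label{prop:count}
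Every invariant partition has at most $N(\lambda)$ members.
\end{proposition}
\begin{proof}
Let $C_1,\ldots,C_l$ be an invariant partition. The functions $f_i=1_{C_i}f$ are non-zero, pairwise orthogonal in $\ltwo$, and add up to $f$. If $C_i\subseteq F^\pm$, then $f_i=\pm1_{C_i}f^\pm$ belongs to $D^\pm$ by Lemma~\ref{lem:cut} applied to $Q^\pm$.

We claim that $Q(f_i,f_j)\ge0$ for all $i,j$. For $i=j$ this holds as $Q$ is non-negative. If $i\neq j$ and $f_i,f_j$ have the same sign, then $Q(f_i,f_j)=0$, again by Lemma~\ref{lem:cut}. If $f_i\ge0\ge f_j$, then $f_i-f_j=|f_i+f_j|$ and, therefore,
\[
4Q(f_i,f_j)=Q(f_i+f_j)-Q(|f_i+f_j|)\ge0.
\]
This proves the claim. Consequently, every $v=\sum_ic_if_i$ with $c_i\in\R$ satisfies
\begin{align*}
Q(v)&=\sum_{i,j}c_ic_jQ(f_i,f_j)\le\sum_{i,j}\frac{c_i^2+c_j^2}{2}\,Q(f_i,f_j)\\
&=\sum_ic_i^2Q(f_i,f)=\lambda\sum_ic_i^2\|f_i\|^2=\lambda\|v\|^2.
\end{align*}

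These functions $v$ form a space of dimension $l$. If $l>N(\lambda)$, then some $v\ne0$ in this space lies in the kernel of $1_{[0,\lambda]}(L)$. Its spectral measure $\mu$ is carried by $(\lambda,\infty)$, so $Q(v)=\int t\,d\mu(t)>\lambda\|v\|^2$, a contradiction.
\end{proof}

We come to the main theorem. Its second paragraph is \cite[Theorem~3.6]{KS} together with the decomposition result \cite[Corollary~3.2]{KS}.

\begin{theorem}[Courant nodal domain theorem]\label{thm:main}
Let $Q$ be a positivity preserving form, let $f$ be an eigenfunction for an eigenvalue $\lambda$ with $N(\lambda)<\infty$, and let $D^\pm$ be closed subspaces of $D(Q)$ satisfying \eqref{eq:subspaces}. Then, the family of all nodal domains of $f$ is a partition of $F^+\cup F^-$ with at most $N(\lambda)$ members.

In particular, suppose that $Q$ has compact resolvent and eigenvalues $\lambda_1\le\lambda_2\le\ldots$, repeated according to multiplicity. Let $f$ be an eigenfunction for an eigenvalue $\lambda_n$ of multiplicity $k$, and let $\A$ be a nest with $f^\pm\in D(Q^{\A}_{F^\pm})$. Then, $F^+$ and $F^-$ decompose uniquely into $(Q,\A)$-nodal domains, and there are at most $n+k-1$ of these in total.
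\end{theorem}
\begin{proof}
Those of the sets $F^+,F^-$ which have positive measure form an invariant partition. So, by Proposition~\ref{prop:count}, there is an invariant partition $C_1,\ldots,C_l$ with the largest possible number of members, and $l\le N(\lambda)$.

Each $C_i$ is a minimal invariant set of positive measure for the respective form $Q^\pm$. Otherwise, it would contain an invariant set $B$ with $m(B)>0$ and $m(C_i\setminus B)>0$, and replacing $C_i$ by $B$ and $C_i\setminus B$ would give an invariant partition with $l+1$ members. Thus, each $C_i$ is a nodal domain by Lemma~\ref{lem:minimal}.

Conversely, a nodal domain $C\subseteq F^\pm$ meets some $C_i\subseteq F^\pm$ in a set of positive measure. This intersection is $Q^\pm$-invariant, and both $C$ and $C_i$ are minimal, so $C=C\cap C_i=C_i$. Hence, $C_1,\ldots,C_l$ are all the nodal domains. This gives the first assertion and the uniqueness of the decomposition.

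If the resolvent is compact, then $L$ has discrete spectrum. At most $n-1$ eigenvalues are smaller than $\lambda_n$ and $k$ are equal to it, so $N(\lambda_n)\le n+k-1$.
\end{proof}

\begin{remark}\label{rem:compare}
The choice of a largest partition replaces the following parts of the proof in \cite{KS}:
\begin{itemize}
\item Gerlach's lemma with its two compactness arguments (Proposition~2.4 there),
\item the pointwise lower bound for the restricted resolvents applied to $f^\pm$ (Lemma~3.1),
\item the projection formula for these resolvents and their compactness (Lemma~A.3, Propositions~A.11 and~A.12),
\item the positivity of these resolvents and the order property of the projections, both of which rely on the Banach--Saks theorem (Lemmas~A.14 and~A.15, Proposition~A.16).
\end{itemize}
Indeed, we never need to know that $Q^\pm$ is positivity preserving or has compact resolvent. Moreover, the proof of Lemma~\ref{lem:cut} avoids recovering a form from its resolvent as $\alpha\to\infty$ (Lemma~A.1 there).
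\end{remark}

The condition $N(\lambda)<\infty$ holds for every eigenvalue strictly below the bottom of the essential spectrum of $L$. Condition \eqref{eq:subspaces} is automatic for the constant nest $A_j=X$, since then $D^\pm=D(Q_{F^\pm})$ and $f^\pm=(|f|\pm f)/2\in D(Q)$. The nodal domains for this choice are called \emph{$Q$-nodal domains}, and we obtain the following extension of \cite[Corollary~3.8]{KS}.

\begin{corollary}
Let $Q$ be a positivity preserving form and let $\lambda_n$ be its $n$-th eigenvalue below the essential spectrum, counted with multiplicity. If $\lambda_n$ has multiplicity $k$, then each of its eigenfunctions has at most $n+k-1$ $Q$-nodal domains.
\end{corollary}

\section{Dirichlet nodal domains}\label{sec:regular}
Since Theorem~\ref{thm:main} allows for arbitrary subspaces with \eqref{eq:subspaces}, it applies to regular Dirichlet forms without the construction of a nest.

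Let $X$ be a locally compact separable metric space, $m$ a Radon measure of full support and $Q$ a regular Dirichlet form on $\ltwo$ in the sense of \cite{FOT}. Such a form is positivity preserving. For an open set $U$, let $D(Q^U)$ be the closure of $C_c(U)\cap D(Q)$ in $D(Q)$. By \cite[Theorem~4.4.3]{FOT}, this space consists of the functions in $D(Q)$ whose quasi-continuous versions vanish quasi-everywhere outside of $U$. In particular, it contains every continuous function in $D(Q)$ which is zero at all points of $X\setminus U$.

For a continuous eigenfunction $f$ the sets $F^\pm$ are open, and it follows that $D^\pm=D(Q^{F^\pm})$ satisfies \eqref{eq:subspaces}. The corresponding nodal domains are the \emph{Dirichlet nodal domains} of \cite{KS}. Thus, Theorem~\ref{thm:main} gives \cite[Corollary~4.5]{KS} as well.

\begin{corollary}
Let $Q$ be a regular Dirichlet form whose resolvent is compact. If $\lambda_n$ has multiplicity $k$, then the number of Dirichlet nodal domains of a continuous eigenfunction for $\lambda_n$ is at most $n+k-1$.
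\end{corollary}

\end{document}
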